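# Why do block particle filters beat the curse of dimensionality? A short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rebeschini and van Handel proved that, under a local mixing assumption, the error of the block particle filter is bounded uniformly in time and in the dimension of the model. We give a short, self-contained proof of their theorem. We fix one block and compare the algorithm with an exact filter on that block whose boundary values are supplied by the algorithm itself. The bias is then bounded by one elementary coupling, and the variance by the classical argument for an ordinary particle filter. Stability of the interacting system of blocks is never needed. The proof also removes the number of neighboring blocks from the mixing threshold and from the constants of the theorem.

**Contents.** 1. Introduction and background. 2. Main result and discussion. 3. Outline of the proof. 4. Proof of Theorem 2.1.

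## 1. Introduction and background

Many problems in data assimilation ask us to track a random field that evolves in time and is seen only through noisy measurements. The optimal solution is the *nonlinear filter*, the conditional law of the current state given the observations so far. It can rarely be computed, and is commonly approximated by a weighted random sample, called a *particle filter*.

### 1.1. Classical particle filters and the curse of dimensionality

For a mixing model, the bootstrap particle filter with $N$ particles has error at most $C/\sqrt N$ at all times. The reason, identified by Del Moral and Guionnet [4] (see also [3]), is that the filter forgets its initial condition and therefore also forgets old sampling errors. The constant $C$, however, is typically exponential in the dimension [2].

Rebeschini and van Handel [10] showed that localization can overcome this obstacle. Their *block particle filter* divides space into blocks, and weights and resamples each block separately. Its local error consists of a bias that decays exponentially away from the block boundary, and a sampling error that is exponential only in the size of a block.

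The proof in [10] passes through the *block filter*, the deterministic limit of the algorithm as $N\to\infty$, and applies the Dobrushin comparison theorem five times. Four applications control the bias, by way of local filter stability, two one-step estimates and propagation of a decay of correlations property. The fifth proves stability of the block filter on a computation tree.

A second proof by the same authors [9, Section 4] allows weaker mixing in time. It shortens the treatment of the bias by representing the block filter as a marginal of a measure on paths and applying a generalized comparison theorem. Its variance bound still rests on stability of the block filter. The methods of these papers have since been adapted to varying partitions [1], smoothing [7], parameter learning [8] and factorial models [11].

### 1.2. Contributions of this paper

The block filter is hard to analyze because an error can leave a block and later return through its neighbors. Our observation is that one need not follow it. Take the output of the algorithm outside a block $K$ as given, errors included, and use it as the boundary condition for an exact filter on $K$. We call this the *driven filter*.

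Deep inside $K$, the driven filter is close to the true filter for every boundary condition, so the accuracy of the other blocks is irrelevant. On all of $K$, it is close to the particle filter, for essentially the reason given in [4]. The boundary condition does depend on the particles, but deleting one particle is enough to handle that dependence.

The choice of the driven filter is the new ingredient. The techniques applied to it are standard and are credited in Section 3. Every estimate is proved below, and no comparison theorem or result of [9, 10] is invoked.

## 2. Main result and discussion

### 2.1. Filtering models in high dimension

The setting is that of [10]. Let $G=(V,E)$ be a finite graph with graph distance $d$. Fix an integer $r\ge1$, and put $N(v)=\{w:d(v,w)\le r\}$. Each vertex carries Polish spaces $\mathbb X^v,\mathbb Y^v$ with reference measures $\psi^v,\varphi^v$. For $J\subseteq V$, write $\mathbb X^J=\prod_{v\in J}\mathbb X^v$, $\psi^J=\bigotimes_{v\in J}\psi^v$ and $x^J=(x^v)_{v\in J}$, and omit the superscript when $J=V$. We use the same notation for $\mathbb Y$ and $\varphi$. The marginal of a measure $\mu$ on $\mathbb X^J$ is $\mu^J$.

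Consider a hidden Markov model $(X_n,Y_n)$ whose transition and observation densities, with respect to $\psi$ and $\varphi$, are
$$
p(x,z)=\prod_{v\in V}p^v(x,z^v),\qquad g(x,y)=\prod_{v\in V}g^v(x^v,y^v).
$$
Each factor is a probability density in its second argument, and $p^v(x,z^v)$ depends on $x$ only through $x^{N(v)}$. The filter started at $X_0=x$ is
$$
\pi_n^x=\mathbf P^x[X_n\in\cdot\mid Y_1,\dots,Y_n].
$$

### 2.2. Block particle filter: Dimension-free bounds

Let $\mathcal K$ be a partition of $V$ into blocks, and set $g_k^K(u)=\prod_{v\in K}g^v(u^v,Y_k^v)$ for $u\in\mathbb X^K$. The algorithm starts from $\hat\pi_0^x=\delta_x$. At time $k\ge1$, given the past, it draws i.i.d. particles $x_k(1),\dots,x_k(N)$ with density $\int p(z,\cdot)\,\hat\pi_{k-1}^x(dz)$, and returns
$$
\hat\pi_k^x=\bigotimes_{K\in\mathcal K}\sum_{i=1}^N w_k^K(i)\,\delta_{x_k^K(i)},
\qquad
w_k^K(i)=\frac{g_k^K(x_k^K(i))}{\sum_{j=1}^N g_k^K(x_k^K(j))}.
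$$

The geometry enters through the inner boundary $\partial K=\{v\in K:N(v)\not\subseteq K\}$ and the quantities
$$
|\mathcal K|_\infty=\max_{K\in\mathcal K}\operatorname{card}K,\qquad
\Delta=\max_{v\in V}\operatorname{card}N(v),\qquad
\Delta_{\mathcal K}=\max_{K\in\mathcal K}\operatorname{card}\{K'\in\mathcal K:d(K,K')\le r\}.
$$
The distance to the empty set is infinite. We measure errors by
$$
\|\mu-\nu\|_J=\sup_f|\mu(f)-\nu(f)|,\qquad
|\!|\!|\mu-\nu|\!|\!|_J=\sup_f\mathbf E\big[|\mu(f)-\nu(f)|^2\big]^{1/2},
$$
where $f$ ranges over measurable functions of the coordinates in $J$ with $|f|\le1$. Without a subscript, $\|\cdot\|$ is the full total variation norm.

The observations are held fixed throughout, and $\mathbf E$ averages over the particles. Our bounds are uniform in the observations, so they also hold after averaging over them.

**Theorem 2.1.** *Define*
$$
\varepsilon_0=\Big(1-\frac1{\Delta(\Delta+1)}\Big)^{1/(2\Delta+2)}.
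$$
*Let $\varepsilon_0<\varepsilon<1$ and $0<\kappa<1$, and assume that*
$$
\varepsilon\le p^v\le\varepsilon^{-1},\qquad \kappa\le g^v\le\kappa^{-1}\qquad\text{for all }v\in V. \tag{2.1}
$$
*Put $\theta=\Delta(\Delta+1)(1-\varepsilon^{2\Delta+2})$, so that $0<\theta<1$. For all $n\ge0$, $N\ge1$, $x\in\mathbb X$ and $J\subseteq K\in\mathcal K$,*
$$
|\!|\!|\pi_n^x-\hat\pi_n^x|\!|\!|_J
\le 2\operatorname{card}J\;\theta^{\,d(J,\partial K)/(2r)}
+12\,(\varepsilon^6\kappa^5)^{-|\mathcal K|_\infty}\sqrt{\frac{\Delta_{\mathcal K}}{N}}. \tag{2.2}
$$
*In particular,*
$$
|\!|\!|\pi_n^x-\hat\pi_n^x|\!|\!|_J
\le\alpha\operatorname{card}J\left[e^{-\beta_1d(J,\partial K)}+\frac{e^{\beta_2|\mathcal K|_\infty}}{\sqrt N}\right] \tag{2.3}
$$
*with $\alpha=12\sqrt\Delta$, $\beta_1=-(2r)^{-1}\log\theta$ and $\beta_2=1-\log(\varepsilon^6\kappa^5)$.*

### 2.3. Discussion

**The mixing threshold.** Inequality (2.3) is the conclusion of [10, Theorem 2.1]. There, $\varepsilon_0,\alpha,\beta_1,\beta_2$ may also depend on $\Delta_{\mathcal K}$, whereas here they do not depend on the partition. Explicitly, the proof in [10] requires
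$$
\max(18,6\Delta_{\mathcal K})\,\Delta^2(1-\varepsilon^{2\Delta})<1.
$$
Since $\theta\le4\Delta^2(1-\varepsilon^{2\Delta})$, our condition $\theta<1$ covers this entire range. We use it only for the bias. The variance bound holds for every $0<\varepsilon<1$.

**Scope.** Some intermediate results of [10] have independent interest, such as dimension-free filter stability and time-uniform convergence of the algorithm to the block filter. Our argument bypasses these results and does not reprove them. We also do not treat the more general assumptions of [9].

## 3. Outline of the proof

### 3.1. Error decomposition

Fix $x\in\mathbb X$ and $K\in\mathcal K$, drop the superscript $x$, and put $L=V\setminus K$. For $z\in\mathbb X$ and $u,u'\in\mathbb X^K$, define
$$
p^K(z,u')=\prod_{v\in K}p^v(z,u'^{\,v}),\qquad
q_k(u,u')=\int p^K\big((u,\xi),u'\big)\,\hat\pi_{k-1}^L(d\xi). \tag{3.1}
$$
Thus $q_k$ is the transition density on $\mathbb X^K$ obtained by drawing the coordinates outside $K$ from the particle filter. For a measure $\mu$ on $\mathbb X^K$, write $(\mu q_k)(u')=\int q_k(u,u')\,\mu(du)$. The driven filter $\bar\pi_n$ is given by the ordinary filtering recursion for these densities:
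$$
(\mathsf G_k\mu)(du)\propto g_k^K(u)\,(\mu q_k)(u)\,\psi^K(du),\qquad
\bar\pi_n=\mathsf G_n\cdots\mathsf G_1\delta_{x^K}. \tag{3.2}
$$
Here and below, $\propto$ means that the right side is normalized to be a probability measure. The definition is made separately for each realization of the particles. For $J\subseteq K$,
$$
|\!|\!|\pi_n-\hat\pi_n|\!|\!|_J\le|\!|\!|\pi_n^K-\bar\pi_n|\!|\!|_J+|\!|\!|\bar\pi_n-\hat\pi_n^K|\!|\!|_K. \tag{3.3}
$$
As in [10], we call these terms the bias and the variance, although $\bar\pi_n$ is random.

### 3.2. Bounding the bias: Decay of correlations

Both $\pi_n$ and $\bar\pi_n$ are marginals of measures on paths, and these measures have the same single-site conditional distributions at all times at the vertices of $K\setminus\partial K$. We couple them by repeatedly resampling those sites. This is an elementary case of Dobrushin's coupling method [5]; see also [9, 12]. The idea of bounding the bias directly on path space comes from [9]. Related path measures for a single block are used for smoothing in [7].

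### 3.3. Bounding the variance: Leaving one particle out

We write $\hat\pi_n^K-\bar\pi_n$ as a telescoping sum of one-step errors and use filter stability, following [4]. The maps $\mathsf G_k$ depend on earlier sampling errors, so stability must be applied pathwise, in total variation. As in [10, Section 4.7], one step of the dynamics smooths a sampling error enough to make it small in that norm.

It remains to estimate an empirical average whose test function depends on the same particles, through $\hat\pi_s^L$. Deleting one particle changes this function by $O(1/N)$, so distinct summands are nearly orthogonal. This is the familiar jackknife device (cf. [6]).

## 4. Proof of Theorem 2.1

Throughout this section we assume (2.1) with $\varepsilon,\kappa\in(0,1)$, and write $a=\varepsilon^{|\mathcal K|_\infty}$ and $b=\kappa^{|\mathcal K|_\infty}$. Then
$$
a\le p^K,q_k\le a^{-1},\qquad b\le g_k^{K'}\le b^{-1}\quad(K'\in\mathcal K),\qquad \psi^K(\mathbb X^K)\le a^{-1}. \tag{4.1}
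$$
The last inequality holds because $p^K(z,\cdot)\ge a$ integrates to one.

### 4.1. Bounding the bias

**Proposition 4.1 (Bias term).** *If $\theta<1$, then for every realization of the particles, $n\ge0$ and $J\subseteq K$,*
$$
\|\pi_n^K-\bar\pi_n\|_J\le2\operatorname{card}J\;\theta^{\,d(J,\partial K)/(2r)}.
$$

*Proof.* We may assume $n\ge1$. With $z_0=x$, define probability measures on paths $z=(z_1,\dots,z_n)\in\mathbb X^n$ by
$$
\begin{aligned}
\rho(dz)&\propto\prod_{k=1}^n\ \prod_{v\in V}p^v(z_{k-1},z_k^v)\,g^v(z_k^v,Y_k^v)\,\psi^v(dz_k^v),\\
\bar\rho(dz)&\propto\prod_{k=1}^n\hat\pi_k^L(dz_k^L)\prod_{v\in K}p^v(z_{k-1},z_k^v)\,g^v(z_k^v,Y_k^v)\,\psi^v(dz_k^v).
\end{aligned}
$$
By the Bayes formula, $z_n$ has law $\pi_n$ under $\rho$. Integrating out the coordinates in $L$ and using (3.1) and (3.2), we see that $z_n^K$ has law $\bar\pi_n$ under $\bar\rho$.

*Conditional distributions.* Let $U=K\setminus\partial K$, and consider a site $i=(k,v)$ with $1\le k\le n$ and $v\in U$. Since $N(v)\subseteq K$, the same factors involve $z_k^v$ in $\rho$ and in $\bar\rho$. Under either measure, the conditional law of $z_k^v$ given all other coordinates is therefore
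$$
\gamma_z^i(dz_k^v)\propto\Big[p^v(z_{k-1},z_k^v)\prod_{w\in N(v)}p^w(z_k,z_{k+1}^w)\Big]\lambda^i(dz_k^v),
$$
where $\lambda^i\propto g^v(\cdot,Y_k^v)\,\psi^v$, and the product over $w$ is absent if $k=n$.

The bracket has at most $\Delta+1$ factors. Each lies in $[\varepsilon,\varepsilon^{-1}]$ and involves at most $\Delta$ sites other than $i$. Hence:

- $\gamma_z^i\ge c\lambda^i$ for all $z$, where $c=\varepsilon^{2\Delta+2}$;
- $\gamma_z^i$ depends on $z$ only through a set $S_i$ of at most $\Delta(\Delta+1)$ sites $(k',v')$, all with $d(v,v')\le2r$.

*Updating one site.* Let $(Z,\bar Z)$ be a coupling of $\rho$ and $\bar\rho$, and let $e_j$ be the probability that $Z$ and $\bar Z$ differ at site $j$. Redraw their values at $i$ from $\gamma_Z^i$ and $\gamma_{\bar Z}^i$ as follows. If $Z=\bar Z$ on $S_i$, these laws coincide and we use a common draw. Otherwise, we use a common draw from $\lambda^i$ with probability $c$, and independent draws from the two residual laws $(\gamma_\cdot^i-c\lambda^i)/(1-c)$ with probability $1-c$.

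The result is again a coupling of $\rho$ and $\bar\rho$. The numbers $e_j$ with $j\ne i$ are unchanged, and
$$
e_i^{\rm new}\le(1-c)\sum_{j\in S_i}e_j\le\theta\max_{j\in S_i}e_j, \tag{4.2}
$$
where an empty maximum is zero.

*Iteration.* Put $\ell(v)=d(v,V\setminus U)/(2r)$. We claim that for every integer $m\ge0$ there is a coupling with
$$
e_{(k,v)}\le\theta^{\min(m,\ell(v))}\qquad\text{for all }1\le k\le n,\ v\in V. \tag{4.3}
$$
For $m=0$ any coupling will do. Given a coupling that satisfies (4.3), update each site of $\{1,\dots,n\}\times U$ once, in any order. As long as (4.3) holds, (4.2) shows that an update at $(k,v)$ gives
$$
e_{(k,v)}^{\rm new}\le\theta\cdot\theta^{\min(m,\ell(v)-1)}=\theta^{\min(m+1,\ell(v))}.
$$
So (4.3) remains valid during the sweep. At the end it holds with $m+1$ in place of $m$, as it is trivial for $v\notin U$. This proves the claim.

Every path from $K$ to $L$ meets $\partial K$, so $\ell(v)=d(v,\partial K)/(2r)$ for $v\in K$. Now insert (4.3) into the coupling inequality $\|\pi_n^K-\bar\pi_n\|_J\le2\sum_{v\in J}e_{(n,v)}$ and let $m\to\infty$. ∎

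### 4.2. Stability of the driven filter

The next lemma is the classical stability estimate [3, 4]. We include its proof.

**Lemma 4.2 (Stability).** *For every realization of the particles, $1\le t\le n$ and probability measures $\mu,\nu$ on $\mathbb X^K$,*
$$
\|\mathsf G_n\cdots\mathsf G_t\mu-\mathsf G_n\cdots\mathsf G_t\nu\|
\le\frac{2(1-a^2)^{n-t}}{a^2b^2}\int|\mu q_t-\nu q_t|\,d\psi^K.
$$

*Proof.* Put $H_n=g_n^K$. For $t<k\le n$, define functions and Markov kernels backward in time by
$$
H_{k-1}(u)=g_{k-1}^K(u)\int q_k(u,u')H_k(u')\,\psi^K(du'),\qquad
M_k(u,du')\propto q_k(u,u')H_k(u')\,\psi^K(du').
$$
The normalizing constant of $M_k(u,\cdot)$ is $H_{k-1}(u)/g_{k-1}^K(u)$. The functions $H_k$ therefore telescope when the kernels are multiplied, and
$$
\mathsf G_n\cdots\mathsf G_t\mu=\mu'M_{t+1}\cdots M_n,\qquad\text{where }\mu'\propto(\mu q_t)H_t\,\psi^K.
$$
The same holds for $\nu$. By (4.1), $M_k(u,\cdot)\ge a^2H_k\psi^K/\psi^K(H_k)$ for every $u$. Thus each $M_k$ contracts the total variation distance between probability measures by a factor $1-a^2$.

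Finally, positive integrable functions $F,F'$ satisfy $\int\big|F/\!\int\! F-F'/\!\int\! F'\big|\le2\int|F-F'|\big/\!\int\! F$. As $\mu q_t$ integrates to one, this gives
$$
\|\mu'-\nu'\|\le2\,\frac{\sup H_t}{\inf H_t}\int|\mu q_t-\nu q_t|\,d\psi^K.
$$
By (4.1), $\sup H_t/\inf H_t\le(ab)^{-2}$. ∎

### 4.3. The sampling error

The error made in block $K$ at time $s\ge1$ is the signed measure
$$
\sigma_s=\hat\pi_s^K-\mathsf G_s\hat\pi_{s-1}^K.
$$

**Lemma 4.3 (Sampling error).** *Let $f:\mathbb X\to[-1,1]$ be a nonrandom measurable function of the coordinates within distance $r$ of $K$. Then*
$$
\mathbf E\big[|(\sigma_s\otimes\hat\pi_s^L)(f)|^2\big]^{1/2}\le\eta:=4b^{-3}\sqrt{\Delta_{\mathcal K}/N}.
$$

*Proof.* The left side is at most $2$, so we may assume $N\ge2$. We condition throughout on the particles drawn before time $s$, so that $x_s(1),\dots,x_s(N)$ are i.i.d. Since $\hat\pi_{s-1}=\hat\pi_{s-1}^K\otimes\hat\pi_{s-1}^L$, each $u_i:=x_s^K(i)$ has density $\hat\pi_{s-1}^Kq_s$.

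Let $W$ be the union of the blocks $K'\ne K$ with $d(K,K')\le r$. There are at most $\Delta_{\mathcal K}-1$ of them, and $f$ is a function on $\mathbb X^K\times\mathbb X^W$. For a probability measure $\nu$ on $\mathbb X^W$, put
$$
\phi_i(\nu)=g_s^K(u_i)\,\big((\delta_{u_i}-\mathsf G_s\hat\pi_{s-1}^K)\otimes\nu\big)(f).
$$
By the definition of $\mathsf G_s$, we have $\mathbf E\phi_i(\nu)=0$ for each fixed $\nu$. Moreover,
$$
|\phi_i(\nu)|\le2/b,\qquad|\phi_i(\nu)-\phi_i(\nu')|\le(2/b)\|\nu-\nu'\|. \tag{4.4}
$$
With $\hat\nu=\hat\pi_s^W$, the quantity to be estimated is
$$
(\sigma_s\otimes\hat\pi_s^L)(f)=\frac{\sum_i\phi_i(\hat\nu)}{\sum_ig_s^K(u_i)}. \tag{4.5}
$$

Let $\check\nu$ be defined like $\hat\nu$, but from particles $2,\dots,N$ only. Deleting the first particle and renormalizing changes the factor $\hat\pi_s^{K'}$ by at most $2w_s^{K'}(1)\le2/(b^2N)$ in total variation. Summing over the factors gives
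$$
\|\hat\nu-\check\nu\|\le\frac{2(\Delta_{\mathcal K}-1)}{b^2N}.
$$
Given particles $2,\dots,N$, both $\check\nu$ and $\phi_2(\check\nu)$ are fixed, and $\phi_1(\check\nu)$ has mean zero. Hence $\mathbf E[\phi_1(\check\nu)\phi_2(\check\nu)]=0$, and (4.4) yields
$$
\big|\mathbf E[\phi_1(\hat\nu)\phi_2(\hat\nu)]\big|\le\frac8{b^2}\,\mathbf E\|\hat\nu-\check\nu\|\le\frac{16(\Delta_{\mathcal K}-1)}{b^4N}.
$$
By exchangeability, the same bound holds for every pair of distinct indices. Therefore
$$
\mathbf E\Big[\Big(\sum_i\phi_i(\hat\nu)\Big)^2\Big]\le\frac{4N}{b^2}+\frac{16(\Delta_{\mathcal K}-1)N}{b^4}\le\frac{16\Delta_{\mathcal K}N}{b^4}.
$$
The lemma follows, as the denominator in (4.5) is at least $bN$. ∎

### 4.4. Bounding the variance

**Proposition 4.4 (Variance term).** *For every $n\ge0$,*
$$
|\!|\!|\bar\pi_n-\hat\pi_n^K|\!|\!|_K\le12\,a^{-6}b^{-5}\sqrt{\Delta_{\mathcal K}/N}.
$$

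*Proof.* Let $f$ be a measurable function on $\mathbb X^K$ with $|f|\le1$. Since $\hat\pi_0^K=\delta_{x^K}$,
$$
\hat\pi_n^K(f)-\bar\pi_n(f)=\sum_{s=1}^nT_s,\qquad
T_s=\big(\mathsf G_n\cdots\mathsf G_{s+1}\hat\pi_s^K-\mathsf G_n\cdots\mathsf G_{s+1}\mathsf G_s\hat\pi_{s-1}^K\big)(f).
$$

*Case $s=n$.* Here $T_n=\sigma_n(f)$, so $\mathbf E[T_n^2]^{1/2}\le\eta$ by Lemma 4.3.

*Case $s<n$.* By (3.1), $(\sigma_sq_{s+1})(u)=(\sigma_s\otimes\hat\pi_s^L)(p^K(\cdot,u))$. Lemma 4.2 with $t=s+1$ therefore gives, for every realization of the particles,
$$
|T_s|\le\frac{2(1-a^2)^{n-s-1}}{a^2b^2}\int\big|(\sigma_s\otimes\hat\pi_s^L)\big(p^K(\cdot,u)\big)\big|\,\psi^K(du).
$$
For each $u$, Lemma 4.3 applies to the function $a\,p^K(\cdot,u)$. By Minkowski's integral inequality and $\psi^K(\mathbb X^K)\le a^{-1}$, the integral has $L^2$ norm at most $a^{-2}\eta$. Thus
$$
\mathbf E[T_s^2]^{1/2}\le2a^{-4}b^{-2}(1-a^2)^{n-s-1}\eta.
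$$

Summing over $s$ bounds the $L^2$ norm of $\hat\pi_n^K(f)-\bar\pi_n(f)$ by $(1+2a^{-6}b^{-2})\eta\le3a^{-6}b^{-2}\eta$, which is the claim. ∎

*Proof of Theorem 2.1.* Inserting Propositions 4.1 and 4.4 into (3.3) gives (2.2). Every block within distance $r$ of a block $K$ meets $\bigcup_{v\in K}N(v)$, so
$$
\Delta_{\mathcal K}\le\Delta|\mathcal K|_\infty\le\Delta e^{2|\mathcal K|_\infty}.
$$
Hence (2.2) implies (2.3) for nonempty $J$. For empty $J$ the left side vanishes. ∎
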